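\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{open}{Open problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Touching balls and eigenvalue ratios]
{Unions of touching balls and a conjecture of Ashbaugh and Benguria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ashbaugh and Benguria proved that the ratios $\lambda_2/\lambda_1$ and
$\lambda_4/\lambda_2$ of the Dirichlet eigenvalues of a bounded Euclidean domain
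never exceed the value of $\lambda_2/\lambda_1$ for a ball. The same bound has
been conjectured for $\lambda_{2m}/\lambda_m$ for every $m$, with equality for
$m$ disjoint equal balls. We show that this conjecture is false in every
dimension $d\ge2$ and for every $m\ge8$, even for smooth connected domains. The
first counterexample is obtained by opening small windows in a packing of eight
balls. By taking disjoint unions, we then show that the bound fails by an amount
independent of $m$, and that it still fails when the index $2m$ is lowered to
roughly $15m/8$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Ratios of Dirichlet eigenvalues}

Fix $d\ge2$. Given a nonempty bounded open set $\Omega\subset\R^d$, we write
\[
 0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots\nearrow\infty
\]
for the eigenvalues, repeated according to multiplicity, of the problem
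\[
 \begin{cases}
  \Delta u+\lambda u=0&\text{in }\Omega,\\
  u=0&\text{on }\del\Omega.
 \end{cases}
\]
Throughout, $\alpha$ and $\beta$ are the first two eigenvalues of the unit ball.
They have multiplicities $1$ and $d$. In terms of zeros of Bessel functions,
their ratio is
\[
 K_d:=\frac\beta\alpha=\frac{j_{d/2,1}^2}{j_{d/2-1,1}^2},
 \qquad K_2\approx2.539 .
\]

In 1956 Payne, P\'olya and Weinberger~\cite{PPW} proved that
$\lambda_{m+1}/\lambda_m\le3$ for planar domains, and raised the question of
whether $3$ may be replaced by $K_2$. The case $m=1$ was solved in all dimensions
by Ashbaugh and Benguria~\cite{AB92}, who proved that
$\lambda_2/\lambda_1\le K_d$. By applying this inequality on the two nodal
domains of a second eigenfunction, they also obtained
$\lambda_4/\lambda_2\le K_d$, and with it the cases $m=2$ and $m=3$ of the
original question~\cite{AB91,AB93}. These results led to the following
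conjecture, which appears in Ashbaugh's list of open problems~\cite{A99} and in
Henrot's monograph~\cite[Chapter 6]{H}.

\begin{open}[Ashbaugh--Benguria conjecture]
For every bounded domain $\Omega\subset\R^d$ and every $m\in\N$,
\begin{equation}\label{eq:conj}
 \frac{\lambda_{2m}(\Omega)}{\lambda_m(\Omega)}\le K_d .
\end{equation}
\end{open}

There are good reasons to expect \eqref{eq:conj}. It is an equality for the
disjoint union of $m$ equal balls. The argument in~\cite{AB93} proves it whenever
$\lambda_m(\Omega)$ has an eigenfunction with $m$ nodal domains. Its
one-dimensional analogue holds for every $m$, even in the presence of a
nonnegative potential~\cite{AB89}. As far as we know, however, no case $m\ge3$
has been decided in any dimension $d\ge2$. For numerical work on the
optimisation of eigenvalue ratios, see~\cite{O,An}.

Our main theorem disproves the conjecture.

\begin{thm}\label{thm:eight}
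For every $d\ge2$ there is a bounded connected open set $\Omega\subset\R^d$ with
smooth boundary such that
\[
 \lambda_8(\Omega)<\alpha\qquad\text{and}\qquad\lambda_{16}(\Omega)>\beta .
\]
In particular, $\lambda_{16}(\Omega)/\lambda_8(\Omega)>K_d$. The set $\Omega$ may
be chosen to differ from a union of eight disjoint unit balls by a set of
arbitrarily small measure.
\end{thm}

\subsection{Unions of scaled copies}

Our starting point is the work of Freitas, Lagac\'e and Payette~\cite{FLP} on
P\'olya's conjecture, which builds on that of Wolf and Keller~\cite{WK} and of
Colbois and El Soufi~\cite{CE}. Their idea is to form disjoint unions of copies
of a domain, scaled so that prescribed eigenvalues of the components coincide.
This makes the extremal values subadditive, so that what happens at one rank
controls what happens asymptotically. They call the union of $m$ equal copies of
a domain its $m$-th \emph{propagation}, they characterise the minimisers whose
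propagations are again minimisers, and they estimate the eigenvalues of a
propagation by realising it as a packing in $\R^d$.

Eigenvalue ratios are not considered in~\cite{FLP}, but in this language
\eqref{eq:conj} says that the ball propagates as a maximiser. The subadditive
quantity for our problem is a number of eigenvalues.

\begin{defi}
Let $N(\lambda;\Omega):=\#\{k:\lambda_k(\Omega)\le\lambda\}$. For $m\in\N$, set
\[
 k_m^*:=\min_\Omega N\big(K_d\,\lambda_m(\Omega);\Omega\big),
\]
the minimum being taken over all nonempty bounded open sets $\Omega\subset\R^d$.
\end{defi}

For a given $m$, inequality \eqref{eq:conj} holds for all $\Omega$ exactly when
$k_m^*\ge2m$. Taking disjoint unions spreads the counterexample of
Theorem~\ref{thm:eight} to all higher ranks, and lowers the index in the numerator
as it does so.

\begin{thm}\label{thm:all}
For every $d\ge2$ there is $\delta_d>0$ with the following property. For every
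$m\ge8$ there is a bounded connected open set $\Omega\subset\R^d$ with smooth
boundary such that
\[
 \frac{\lambda_{2m}(\Omega)}{\lambda_m(\Omega)}\ \ge\
 \frac{\lambda_{2m+1-\lfloor m/8\rfloor}(\Omega)}{\lambda_m(\Omega)}
 \ >\ K_d+\delta_d .
\]
\end{thm}

\begin{thm}\label{thm:threshold}
For every $d\ge2$ there is an integer $m_d$, with $3\le m_d\le8$, such that
\eqref{eq:conj} holds for all bounded open sets if and only if $m<m_d$.
Furthermore,
\[
 \lim_{m\to\infty}\frac{k_m^*}{m}=\inf_m\frac{k_m^*}{m}\le\frac{15}{8}.
\]
\end{thm}

We do not determine $m_d$, so the five cases $3\le m\le7$ are left open. Nor do
our examples contradict the weaker conjecture $\lambda_{m+1}/\lambda_m\le K_d$;
see Remark~\ref{rem:ppw}.

\subsection{Packings with windows}

If \eqref{eq:conj} holds for all $m$ on each component of an open set, then it
holds on the set itself, since it amounts to $N(K_d\lambda;\Omega)\ge
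2N(\lambda;\Omega)$ for all $\lambda$. To improve on the propagation of the ball
we must therefore let the copies interact. We arrange them as a packing, open a
small window at each point of contact, and deform the balls slightly. The
eigenvalues $\alpha$ and $\beta$ then split into two clusters. In
Section~\ref{sec:windows} we show that, to first order, these clusters are
governed by two explicit quadratic forms.

The form for $\alpha$ sees which balls touch, while the form for $\beta$ also
sees the directions in which they touch. If the contact graph has odd cycles, an
eigenfunction cannot change sign across every window, and the nodal argument
of~\cite{AB93} no longer applies. In Section~\ref{sec:packing} we give a
criterion, in terms of linear algebra alone, under which this can be exploited,
and we verify it by hand for a packing of eight balls.

The analytic tools are of a familiar kind. The reduction to a finite matrix
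follows the pattern of Colin de Verdi\`ere's lemma on small
eigenvalues~\cite{CdV}, and the effect of a window is measured by a torsional
energy, as in the work of Abatangelo and Ognibene on thin tubes~\cite{AO}. We
prove all that we need of these. The idea that weakly interacting copies of an
extremiser may do better than separated ones was used by Frank, Gontier and
Lewin~\cite{FGL} for Lieb--Thirring inequalities.

\section{Eigenvalue ratios and disjoint unions}\label{sec:unions}

We begin with the analogue for our problem of the subadditivity results
in~\cite{CE,FLP}.

\begin{lem}\label{lem:sub}
For all $m,n\in\N$ we have $k_{m+n}^*\le k_m^*+k_n^*$. Consequently, $k_m^*/m$
converges to $\inf_m k_m^*/m$.
\end{lem}

\begin{proof}
Let $\Omega$ and $\Omega'$ realise $k_m^*$ and $k_n^*$. The quantity being
minimised is invariant under homotheties and translations. We may therefore assume
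that $\lambda_m(\Omega)=\lambda_n(\Omega')=1$ and that the two sets are disjoint.
Their union $\Upsilon$ satisfies $\lambda_{m+n}(\Upsilon)\le1$, whence
\[
 k_{m+n}^*\le N(K_d;\Upsilon)=N(K_d;\Omega)+N(K_d;\Omega')=k_m^*+k_n^* .
\]
The second claim is Fekete's lemma.
\end{proof}

The next two lemmas are standard. Functions in $H^1_0$ of an open set are always
extended by zero to $\R^d$. We call a bounded open set $\Omega_0$ \emph{stable}
if every $v\in H^1(\R^d)$ that vanishes almost everywhere outside $\Omega_0$
belongs to $H_0^1(\Omega_0)$. Sets with smooth boundary are stable. So is a
finite union of disjoint open balls, even if some of them touch: the trace of
such a $v$ on each sphere vanishes away from the finitely many points of contact,
hence almost everywhere.

\begin{lem}\label{lem:compact}
Let $\Omega_0$ be stable, and let $\Omega_\eps\supset\Omega_0$ be open subsets of
a fixed ball with $|\Omega_\eps\setminus\Omega_0|\to0$ as $\eps\to0$.
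\begin{enumerate}
 \item Every sequence $v_\eps\in H_0^1(\Omega_\eps)$, $\eps\to0$, that is bounded
 in $H^1(\R^d)$ has a subsequence converging weakly in $H^1$ and strongly in
 $L^2$ to an element of $H_0^1(\Omega_0)$.
 \item For every $k$, $\lambda_k(\Omega_\eps)\to\lambda_k(\Omega_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Rellich's theorem gives a convergent subsequence. Its limit vanishes almost
everywhere outside $\Omega_0$, which proves (1). For (2), inclusion gives
$\lambda_k(\Omega_\eps)\le\lambda_k(\Omega_0)$. Conversely, apply (1) to the first
$k$ orthonormal eigenfunctions of $\Omega_\eps$, along a sequence realising
$\liminf\lambda_k(\Omega_\eps)$. The limits are orthonormal in $L^2$, they lie in
$H_0^1(\Omega_0)$, and by weak lower semicontinuity the Rayleigh quotient on
their span is at most $\liminf\lambda_k(\Omega_\eps)$.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $\Omega$ be a nonempty bounded open set, $k\in\N$ and $\delta>0$. There is a
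bounded connected open set $\Omega'$ with smooth boundary such that
$|\Omega\triangle\Omega'|<\delta$ and
$|\lambda_j(\Omega')-\lambda_j(\Omega)|<\delta$ for all $j\le k$.
\end{lem}

\begin{proof}
Every open set has an increasing exhaustion by relatively compact open subsets
with smooth boundary, which may be taken connected if the set is connected. The
eigenvalues converge along the exhaustion, by the min--max principle and the
density of $C_c^\infty$ in $H_0^1$. We may thus assume that $\Omega$ has smooth
boundary. It is then stable and has finitely many components. Join them by
finitely many segments, and add to $\Omega$ the open $\eps$-neighbourhood of these
segments. The resulting set is connected, and Lemma~\ref{lem:compact} applies to
it since $d\ge2$. A second exhaustion finishes the proof.
\end{proof}

\section{Eigenvalues of a packing with windows}\label{sec:windows}

\begin{defi}
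A \emph{packing} is a family $(B_i)_{i\in V}$ of $m$ pairwise disjoint open unit
balls in $\R^d$. We denote by $x_i$ the centre of $B_i$, by $S_i$ its boundary
and by $\nu$ the outer unit normal to $S_i$. The \emph{contact graph} has vertex
set $V$, and its edge set $E$ consists of the pairs $e=ij$ with $|x_i-x_j|=2$.
For such an edge, $p_e=(x_i+x_j)/2$ is the point of contact and
$n_e=\pm(x_j-x_i)/2$ is its direction. The choice of sign will not matter.
\end{defi}

Fix a packing and numbers $\rho_e\in(0,1]$, $e\in E$. For small $\eps>0$ and a
vector field $X\in C_c^\infty(\R^d;\R^d)$, define
\[
 \Omega_0=\bigcup_{i\in V}B_i,\qquad
 \Omega_\eps=\Omega_0\cup\bigcup_{e\in E}B(p_e,\rho_e\eps),\qquad
 \Omega_\eps^X=(\mathrm{Id}+\eps^dX)(\Omega_\eps).
\]
We take $\eps$ so small that $\mathrm{Id}+\eps^dX$ is a diffeomorphism, that the
balls $B(p_e,4\eps)$ are disjoint, and that each of them meets only the two balls
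of the packing which touch at $p_e$.

Given weights $t_e>0$ and symmetric $d\times d$ matrices $M_i$, consider the
quadratic forms
\begin{align}
 P(f)&=\sum_{e=ij\in E}t_e\,(f_i+f_j)^2+\sum_{i\in V}(\tr M_i)\,f_i^2,
 && f\in\R^V,\label{eq:P}\\
 Q(a)&=\sum_{e=ij\in E}t_e\,\big((a_i-a_j)\cdot n_e\big)^2
 +\sum_{i\in V}a_i\cdot M_ia_i,&& a\in(\R^d)^V.\label{eq:Q}
\end{align}
We denote their eigenvalues by $P_1\ge\dots\ge P_m$ and $Q_1\ge\dots\ge Q_{dm}$,
and the area of the unit sphere by $\sigma$.

\begin{prop}\label{prop:asymp}
There are constants $0<c_d<C_d$, depending only on $d$, with the following
property. Given a packing and numbers $\rho_e\in(0,1]$, there are weights
\begin{equation}\label{eq:weights}
 c_d\,\rho_e^d\le t_e\le C_d\,\rho_e^d
\end{equation}
and a sequence $\eps\to0$ such that, for every choice of symmetric matrices
$M_i$, there is a vector field $X$ for which, along this sequence,
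\begin{align}
 \lambda_k(\Omega_\eps^X)&=\alpha-\frac{2\alpha}{\sigma}\,P_k\,\eps^d+o(\eps^d),
 &&1\le k\le m,\label{eq:first}\\
 \lambda_{m+k}(\Omega_\eps^X)&=\beta-\frac{2d\beta}{\sigma}\,Q_k\,\eps^d
 +o(\eps^d),&&1\le k\le dm.\label{eq:second}
\end{align}
\end{prop}

The weights are fixed before the matrices $M_i$ are chosen. For this reason we
shall never need their exact values.

We first study a single window. Write $H_\eps=H_0^1(\Omega_\eps)$, with inner
product $\langle v,w\rangle=\int\nabla v\cdot\nabla w$ and norm $\|v\|$. When $i$
is an endpoint of $e$, let $\Gamma_{e,i}=S_i\cap B(p_e,\rho_e\eps)$. The trace on
$S_i$ of a function in $H_\eps$ vanishes outside the caps $\Gamma_{e,i}$.

\begin{lem}\label{lem:window}
Let $e=ij\in E$ and $r=\rho_e\eps$. There are $c,C>0$, depending only on $d$,
such that for small $\eps$ and all $v\in H_\eps$,
\begin{equation}\label{eq:window}
 \int_{\Gamma_{e,i}}|v|\le Cr^{d/2}\|v\|,\qquad
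 \bigg|\int_{\Gamma_{e,i}}v-\int_{\Gamma_{e,j}}v\bigg|\le Cr^{(d+1)/2}\|v\| .
\end{equation}
Moreover, $\int_{\Gamma_{e,i}}v\ge c\,r^{d/2}\|v\|$ for some nonzero
$v\in H_\eps$.
\end{lem}

\begin{proof}
Choose coordinates $(y,z)\in\R^{d-1}\times\R$ centred at $p_e$ in which $S_i$ and
$S_j$ are locally the graphs $z=\theta(y)$ and $z=-\theta(y)$, where
$\theta(y)=1-\sqrt{1-|y|^2}$. It suffices to prove \eqref{eq:window} for
$v\in C_c^\infty(\Omega_\eps)$.

Consider $\tilde v(y,s)=v(y,\theta(y)+s)$ on the cylinder $\{|y|<2r,\ 0<s<r\}$. It
vanishes on the part $\{r<|y|<2r,\ s=0\}$ of the base. The Poincar\'e and trace
inequalities on the cylinder with $r=1$ give, after scaling,
\[
 \int_{|y|<2r}\tilde v(y,0)^2\,dy\le Cr\int|\nabla\tilde v|^2\le C'r\|v\|^2 .
\]
The first estimate now follows from the Cauchy--Schwarz inequality.

The two caps are the graphs of $\pm\theta$ over the same disc
$D\subset\{|y|<r\}$. Hence
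\[
 \int_{\Gamma_{e,i}}v-\int_{\Gamma_{e,j}}v
 =\int_D\int_{-\theta(y)}^{\theta(y)}\del_zv(y,z)\,
 \sqrt{1+|\nabla\theta(y)|^2}\;dz\,dy .
\]
Since $\theta(y)\le|y|^2$, the region of integration has volume $O(r^{d+1})$. The
second estimate follows, again by Cauchy--Schwarz.

For the last claim take $v(x)=(r-|x-p_e|)_+$. Its norm is a constant times
$r^{d/2}$, and its integral over $\Gamma_{e,i}$ is at least a constant times
$r^d$.
\end{proof}

For each edge $e$ choose one of its endpoints $i$, and let $w_e\in H_\eps$ be
defined by
\begin{equation}\label{eq:we}
 \langle w_e,v\rangle=\eps^{-d/2}\int_{\Gamma_{e,i}}v
 \qquad\text{for all }v\in H_\eps .
\end{equation}
By Lemma~\ref{lem:window}, $c^2\rho_e^d\le\|w_e\|^2\le C^2\rho_e^d$. From now on
$\eps$ tends to $0$ along a sequence for which all the limits
\[
 t_e:=\lim\|w_e\|^2
\]
exist. These weights satisfy \eqref{eq:weights}, and their definition does not
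involve $X$.

\begin{lem}\label{lem:orth}
We have $w_e\to0$ in $L^2(\R^d)$, and $\langle w_e,w_{e'}\rangle\to0$ for
$e\ne e'$.
\end{lem}

\begin{proof}
By \eqref{eq:we}, $w_e$ is orthogonal to $H_0^1(\Omega_0)$, and so is every weak
limit point of $w_e$. By Lemma~\ref{lem:compact} such a limit point belongs to
$H_0^1(\Omega_0)$, so it is zero. The same lemma then gives $w_e\to0$ in $L^2$.

Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $p_e$ and to $0$ near $p_{e'}$.
For small $\eps$, \eqref{eq:we} gives $\langle w_{e'},\chi w_e\rangle=0$ and
$\langle w_e,(1-\chi)w_{e'}\rangle=0$. Adding these identities, we obtain
\[
 \langle w_e,w_{e'}\rangle
 =\int\nabla\chi\cdot(w_{e'}\nabla w_e-w_e\nabla w_{e'})\longrightarrow0 .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asymp}]
We proceed in five steps.

\smallskip
\noindent\textbf{Step 1: the vector field.}
On each $S_i$ choose an open cap whose closure does not meet the other closed
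balls. A quadratic form vanishing on an open cone is zero, so the functions
$\nu_k\nu_l$, $1\le k\le l\le d$, are linearly independent on this cap. There is
therefore a smooth function $h_i$, compactly supported in the cap, with
$\int_{S_i}h_i\,\nu\nu^{\mathsf T}=M_i$. Let $X\in C_c^\infty(\R^d;\R^d)$ be equal
to $h_i\nu$ on $S_i$ for every $i$. Then
\begin{equation}\label{eq:moments}
 \int_{S_i}(X\cdot\nu)\,\nu\nu^{\mathsf T}=M_i,\qquad
 \int_{S_i}X\cdot\nu=\tr M_i .
\end{equation}

\smallskip
\noindent\textbf{Step 2: change of variables.}
The eigenvalues $\lambda_k^\eps:=\lambda_k(\Omega_\eps^X)$ are those of the
Rayleigh quotient $D_\eps/I_\eps$ on $H_\eps$, where
\[
 D_\eps(v)=\int\big|(\mathrm{Id}+\eps^dDX)^{-\mathsf T}\nabla v\big|^2J_\eps,
 \qquad I_\eps(v)=\int v^2J_\eps,
\]
and $J_\eps=\det(\mathrm{Id}+\eps^dDX)$. In particular
$\lambda_k^\eps=(1+O(\eps^d))\lambda_k(\Omega_\eps)$, which converges to
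$\lambda_k(\Omega_0)$ by Lemma~\ref{lem:compact}.

Let $\lambda\in\{\alpha,\beta\}$, let $\mathcal U$ be the corresponding eigenspace
of $\Omega_0$, and put $q_\eps=D_\eps-\lambda I_\eps$. We use the same symbol for
a quadratic form and the associated symmetric bilinear form. As bounded forms on
$H_\eps$,
\begin{equation}\label{eq:expand}
 q_\eps=q+\eps^d\dot q+O(\eps^{2d}),
\end{equation}
where
\begin{align*}
 q(v)&=\int\big(|\nabla v|^2-\lambda v^2\big),\\
 \dot q(v)&=\int\Big(\big(|\nabla v|^2-\lambda v^2\big)\dv X
 -2\,\nabla v\cdot(DX)\nabla v\Big).
\end{align*}
For $u\in\mathcal U$, let $g_i=-\del_\nu(u|_{B_i})$ on $S_i$. In each ball, the
integrand of $\dot q(u)$ is the divergence of
$(|\nabla u|^2-\lambda u^2)X-2(X\cdot\nabla u)\nabla u$. This gives Hadamard's
formula
\begin{equation}\label{eq:hadamard}
 \dot q(u)=-\sum_{i\in V}\int_{S_i}g_i^2\,X\cdot\nu .
\end{equation}
The same computation on $B_i$, with $x-x_i$ in place of $X$, gives Rellich's
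identity
\begin{equation}\label{eq:rellich}
 \int_{S_i}g_i^2=2\lambda\int_{B_i}u^2 .
\end{equation}

\smallskip
\noindent\textbf{Step 3: approximate eigenfunctions.}
For $u\in\mathcal U$ and $e=ij$, set $\gamma_e=g_i(p_e)+g_j(p_e)$, and define
\[
 U=u+\eps^{d/2}\sum_{e\in E}\gamma_ew_e\in H_\eps .
\]
The map $u\mapsto U$ is linear. All the estimates below are uniform over the unit
sphere of $\mathcal U$ in $L^2$.

Let $v\in H_\eps$. We use Green's formula in each ball, the fact that
$g_i=g_i(p_e)+O(\eps)$ on $\Gamma_{e,i}$, and both estimates in
\eqref{eq:window}, to get
\begin{equation}\label{eq:green}
 q(u,v)=-\sum_{i\in V}\int_{S_i}g_iv
 =-\eps^{d/2}\sum_{e\in E}\gamma_e\langle w_e,v\rangle
 +O\big(\eps^{(d+1)/2}\big)\|v\| .
\end{equation}
By Lemma~\ref{lem:orth} and the Poincar\'e inequality in a fixed ball,
$q(w_e,v)=\langle w_e,v\rangle+o(1)\|v\|$. Hence $q(U,v)=o(\eps^{d/2})\|v\|$, and
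by \eqref{eq:expand},
\begin{equation}\label{eq:residual}
 q_\eps(U,v)=o(\eps^{d/2})\|v\|\qquad\text{uniformly in }v\in H_\eps .
\end{equation}
Since $q(u)=0$ and $\|U-u\|=O(\eps^{d/2})$, we deduce from \eqref{eq:green} and
Lemma~\ref{lem:orth} that
\[
 q(U)=q(u,U-u)+q(U,U-u)=-\eps^d\sum_{e\in E}t_e\gamma_e^2+o(\eps^d).
\]
Moreover $\dot q(U)\to\dot q(u)$. With \eqref{eq:expand} and \eqref{eq:hadamard},
this yields
\begin{equation}\label{eq:ritz}
 q_\eps(U)=-\eps^dF(u)+o(\eps^d),\qquad
 F(u):=\sum_{e\in E}t_e\gamma_e^2+\sum_{i\in V}\int_{S_i}g_i^2\,X\cdot\nu .
\end{equation}

\smallskip
\noindent\textbf{Step 4: the true eigenvalues.}
Let $(\phi_k)$ be a $D_\eps$-orthonormal basis of $H_\eps$ consisting of
eigenfunctions of $D_\eps/I_\eps$. In this basis $q_\eps$ is diagonal, with
uniformly bounded entries $1-\lambda/\lambda_k^\eps$. Let $\mathcal U_\eps$ be the
span of those $\phi_k$ for which $\lambda_k(\Omega_0)=\lambda$, so that
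$\dim\mathcal U_\eps=\dim\mathcal U$. By Step 2, the entries with any other index
are bounded away from $0$, uniformly in $k$ and in small $\eps$.

Write $U=U'+U''$, with $U'\in\mathcal U_\eps$ and $U''$ in the closed span of the
other $\phi_k$. Let $v$ be obtained from $U''$ by multiplying each coefficient by
the sign of $1-\lambda/\lambda_k^\eps$. Then $\|v\|\le C\|U''\|$ and
$q_\eps(U,v)\ge c\|U''\|^2$, with constants independent of $\eps$. It follows from
\eqref{eq:residual} that $\|U''\|=o(\eps^{d/2})$. Therefore
\[
 I_\eps(U')=1+o(1),\qquad
 q_\eps(U')=q_\eps(U)-q_\eps(U'')=-\eps^dF(u)+o(\eps^d).
\]
The first relation shows that, for small $\eps$, the map $u\mapsto U'$ is an
isomorphism from $\mathcal U$ onto $\mathcal U_\eps$. The min--max values of
$q_\eps/I_\eps$ on $\mathcal U_\eps$ are the numbers $\lambda_k^\eps-\lambda$ with
$\lambda_k(\Omega_0)=\lambda$. Hence these eigenvalues are, in increasing order,
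\begin{equation}\label{eq:cluster}
 \lambda-\eps^dF_k+o(\eps^d),\qquad 1\le k\le\dim\mathcal U,
\end{equation}
where $F_1\ge F_2\ge\dots$ are the eigenvalues of $F$ with respect to the $L^2$
norm on $\mathcal U$.

\smallskip
\noindent\textbf{Step 5: identification of $F$.}
If $\lambda=\alpha$, then $u|_{B_i}$ is $f_i$ times the positive normalised first
eigenfunction of $B_i$, and $\int u^2=\sum f_i^2$. By \eqref{eq:rellich},
$g_i=(2\alpha/\sigma)^{1/2}f_i$. Using \eqref{eq:moments}, we find
$F(u)=(2\alpha/\sigma)P(f)$.

If $\lambda=\beta$, then $u(x)=R(|x-x_i|)\,a_i\cdot(x-x_i)$ on $B_i$, where
$a_i\in\R^d$ and $R$ is a fixed radial profile, normalised so that
$\int u^2=\sum|a_i|^2$. Thus $g_i=\kappa\,a_i\cdot\nu$, with $\kappa$ independent
of $i$. Since $\int_{S_i}(a_i\cdot\nu)^2=\sigma|a_i|^2/d$, identity
\eqref{eq:rellich} gives $\kappa^2=2d\beta/\sigma$. The outer normals of $B_i$ and
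$B_j$ at $p_e$ are opposite, so $\gamma_e=\pm\kappa\,(a_i-a_j)\cdot n_e$. Using
\eqref{eq:moments} again, we find $F(u)=(2d\beta/\sigma)Q(a)$.

Inserting these expressions in \eqref{eq:cluster} proves \eqref{eq:first} and
\eqref{eq:second}.
\end{proof}

\begin{cor}\label{cor:signs}
Let $t_e$ be the weights given by Proposition~\ref{prop:asymp}. Suppose that the
$M_i$ can be chosen so that $P$ is positive definite and $Q$ is negative definite
on a subspace of codimension at most $j$, where $j<dm$. Then, for all small $\eps$
in the sequence,
\[
 \lambda_m(\Omega_\eps^X)<\alpha\qquad\text{and}\qquad
 \lambda_{m+j+1}(\Omega_\eps^X)>\beta .
\]
\end{cor}

\begin{proof}
The hypotheses give $P_m>0$ and $Q_{j+1}<0$.
\end{proof}

For a single ball we recover a well-known consequence of Hadamard's formula.

\begin{cor}\label{cor:one}
There is a bounded open set $\Xi\subset\R^d$ with $\lambda_1(\Xi)<\alpha$ and
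$\lambda_3(\Xi)>\beta$.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:signs} with $m=j=1$ and
$M=\operatorname{diag}(d,-1,\dots,-1)$.
\end{proof}

\section{Counterexamples from packings}\label{sec:packing}

To contradict \eqref{eq:conj} we need Corollary~\ref{cor:signs} with $j=m-1$. We
first give a sufficient condition for this which involves only the geometry of the
packing. Define the linear space
\[
 Z=\big\{b\in(\R^d)^V:\ (b_i+b_j)\cdot n_e=0\ \text{ for every }e=ij\in E\big\}.
\]

\begin{prop}\label{prop:criterion}
Suppose that a packing of $m$ balls has the following two properties.
\begin{enumerate}
 \item There are signs $s_i\in\{\pm1\}$ such that the edges $ij$ with
 $s_i\ne s_j$ form a spanning tree $T$ of the contact graph.
 \item There are symmetric $d\times d$ matrices $A_i$ such that
 \[
  \sum_{i\in V}\tr A_i>0\qquad\text{and}\qquad
  A(b):=\sum_{i\in V}b_i\cdot A_ib_i\le0\quad\text{for all }b\in Z .
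 \]
\end{enumerate}
Then the numbers $\rho_e$ and the vector field $X$ can be chosen so that
$\lambda_m(\Omega_\eps^X)<\alpha$ and $\lambda_{2m}(\Omega_\eps^X)>\beta$ along a
sequence $\eps\to0$.
\end{prop}

\begin{proof}
We use twice the following elementary fact. If a quadratic form $G$ on a
finite-dimensional space is positive semidefinite, and another form $G'$ is
positive definite on the kernel of $G$, then $G+\delta G'$ is positive definite
for all small $\delta>0$. Indeed, on the unit sphere $G'$ is positive near the
kernel of $G$, and $G$ has a positive lower bound elsewhere.

Subtracting a small multiple of the identity from each $A_i$, we may assume that
$A$ is negative definite on $Z$, while the sum of the traces stays positive.

Let $W=E\setminus T$. Take $\rho_e=1$ for $e\in T$ and $\rho_e=\rho$ for $e\in W$.
Since $T$ is connected and spanning, there is $C>0$ such that
\[
 \sum_{ij\in W}(y_i-y_j)^2\le C\sum_{ij\in T}(y_i-y_j)^2
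 \qquad\text{for all }y\in\R^V .
\]
Fix $\rho\in(0,1]$ with $CC_d\rho^d<c_d$, and let $t_e$ be the weights given by
Proposition~\ref{prop:asymp}. By \eqref{eq:weights}, the form
\[
 P^0(y)=\sum_{e=ij\in T}t_e(y_i-y_j)^2-\sum_{e=ij\in W}t_e(y_i-y_j)^2
\]
is positive semidefinite, and its kernel consists of the constant vectors.

We now choose
\[
 M_i=-2\sum_{e\in W,\ e\ni i}t_e\,n_en_e^{\mathsf T}+\delta A_i ,
\]
and substitute $f_i=s_iy_i$ and $a_i=s_ib_i$ in \eqref{eq:P} and \eqref{eq:Q}. On
the edges of $T$ the two signs are opposite. On the edges of $W$ they agree, and
there we use the identity $(x\pm x')^2-2x^2-2x'^2=-(x\mp x')^2$. The result is
\begin{align*}
 P&=P^0(y)+\delta\sum_{i\in V}(\tr A_i)\,y_i^2,\\
 Q&=\sum_{e=ij\in T}t_e\big((b_i+b_j)\cdot n_e\big)^2
 -\sum_{e=ij\in W}t_e\big((b_i+b_j)\cdot n_e\big)^2+\delta A(b).
\end{align*}
Since $\sum\tr A_i>0$, the form $P$ is positive definite for small $\delta>0$.

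Let $Y$ be the space of those $b$ which satisfy $(b_i+b_j)\cdot n_e=0$ on the
$m-1$ edges of $T$. Its codimension is at most $m-1$. On $Y$ we have
\[
 -Q=\sum_{e=ij\in W}t_e\big((b_i+b_j)\cdot n_e\big)^2-\delta A(b).
\]
The sum is positive semidefinite, its kernel in $Y$ is $Z$, and $-A$ is positive
definite on $Z$. Hence $Q$ is negative definite on $Y$ for small $\delta>0$. Fix
such a $\delta$ and apply Corollary~\ref{cor:signs} with $j=m-1$.
\end{proof}

It remains to find a packing with these two properties. Set
\[
 p=\frac{\sqrt3-1}{2},\qquad h=\Big(\frac34\Big)^{1/4},
 \qquad\text{so that}\quad p^2+h^2=1 .
\]
In the plane $\R^2\times\{0\}\subset\R^d$, consider the eight points
\begin{equation}\label{eq:centres}
\begin{gathered}
 x_0=(0,0),\qquad x_1=(\sqrt3,1),\qquad x_2=(\sqrt3,-1),\qquad x_3=(0,-2),\\
 x_4=(-\sqrt3,-1),\qquad x_5=(-\sqrt3,1),\\
 x_6=(-1,1+2h),\qquad x_7=(1,1+2h),
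\end{gathered}
\end{equation}
shown in Figure~\ref{fig:packing}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
 \coordinate (x0) at (0,0);
 \coordinate (x1) at (1.732,1);
 \coordinate (x2) at (1.732,-1);
 \coordinate (x3) at (0,-2);
 \coordinate (x4) at (-1.732,-1);
 \coordinate (x5) at (-1.732,1);
 \coordinate (x6) at (-1,2.861);
 \coordinate (x7) at (1,2.861);
 \foreach \k in {0,6,7} {\draw[fill=black!12] (x\k) circle (1);}
 \foreach \k in {1,2,3,4,5} {\draw (x\k) circle (1);}
 \foreach \k in {1,2,3,4,5} {\draw[thick] (x0)--(x\k);}
 \draw[thick] (x1)--(x7) (x5)--(x6);
 \draw[thick,dashed] (x1)--(x2)--(x3)--(x4)--(x5) (x6)--(x7);
 \foreach \k in {0,...,7}
   {\node[circle,draw,fill=white,inner sep=1.5pt] at (x\k) {\small $\k$};}
\end{tikzpicture}
\caption{The packing \eqref{eq:centres}. The shaded balls have sign $+1$. The
solid edges form the tree $T$, and the dashed edges carry the smaller windows.}
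\label{fig:packing}
\end{figure}

\begin{lem}\label{lem:packing}
The unit balls centred at the points \eqref{eq:centres} form a packing with
properties {\rm(1)} and {\rm(2)} of Proposition~\ref{prop:criterion}.
\end{lem}

\begin{proof}
The points $x_1,\dots,x_5$ are five vertices of a regular hexagon of side $2$
centred at $x_0$. Furthermore,
\[
 x_7-x_1=2(-p,h),\qquad x_6-x_5=2(p,h),\qquad x_7-x_6=(2,0).
\]
In every other pair involving $x_6$ or $x_7$, one of the two coordinates differs
by more than $2$. The balls are therefore disjoint, and the contact graph has the
twelve edges
\[
 T=\{01,\,02,\,03,\,04,\,05,\,17,\,56\},\qquad W=\{12,\,23,\,34,\,45,\,67\}.
\]
Property (1) holds with $s_0=s_6=s_7=1$ and $s_1=\dots=s_5=-1$.

Denote the first two coordinates of $b_i$ by $\xi_i$ and $\zeta_i$, and define
\begin{equation}\label{eq:A}
 A(b)=\xi_6(p\xi_6+h\zeta_6)+\xi_7(p\xi_7-h\zeta_7)
 -\frac{p}{\sqrt3}\big(\zeta_0^2+\xi_6^2\big).
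\end{equation}
Each monomial involves a single ball. Thus $A(b)=\sum b_i\cdot A_ib_i$ for some
symmetric matrices $A_i$, and
\[
 \sum_i\tr A_i=2p\Big(1-\frac1{\sqrt3}\Big)>0 .
\]

Let $b\in Z$. The edges $02$ and $34$ are both parallel to $(\sqrt3,-1)$, and the
edges $04$ and $23$ are both parallel to $(\sqrt3,1)$. Hence $b_0+b_2+b_3+b_4$ is
orthogonal to these two vectors, and in particular
$\zeta_0+\zeta_2+\zeta_3+\zeta_4=0$. The vertical edges $03$, $12$ and $45$ give
$\zeta_0+\zeta_3=\zeta_1+\zeta_2=\zeta_4+\zeta_5=0$. It follows that
\begin{equation}\label{eq:z15}
 \zeta_1+\zeta_5=0 .
\end{equation}
The equations for the edges $01$ and $05$ are
\[
 \sqrt3(\xi_0+\xi_1)+\zeta_0+\zeta_1=0,\qquad
 -\sqrt3(\xi_0+\xi_5)+\zeta_0+\zeta_5=0 .
\]
Adding them and using \eqref{eq:z15}, we get $\xi_1-\xi_5=-2\zeta_0/\sqrt3$. The
equations for the edges $56$ and $17$ are
\[
 p(\xi_5+\xi_6)+h(\zeta_5+\zeta_6)=0,\qquad
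 -p(\xi_1+\xi_7)+h(\zeta_1+\zeta_7)=0 .
\]
Adding these and using \eqref{eq:z15} once more, we get
\begin{equation}\label{eq:top}
 (p\xi_6+h\zeta_6)-(p\xi_7-h\zeta_7)=p(\xi_1-\xi_5)=-\frac{2p}{\sqrt3}\,\zeta_0 .
\end{equation}
Finally, the horizontal edge $67$ gives $\xi_7=-\xi_6$. The first two terms of
\eqref{eq:A} thus add up to $\xi_6$ times the left-hand side of \eqref{eq:top}.
We conclude that
\[
 A(b)=-\frac{p}{\sqrt3}\big(2\zeta_0\xi_6+\zeta_0^2+\xi_6^2\big)
 =-\frac{p}{\sqrt3}\,(\zeta_0+\xi_6)^2\le0 . \qedhere
\]
\end{proof}

We can now prove the three theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
By Lemma~\ref{lem:packing} and Proposition~\ref{prop:criterion}, we have
$\lambda_8(\Omega_\eps^X)<\alpha$ and $\lambda_{16}(\Omega_\eps^X)>\beta$ along a
sequence $\eps\to0$. Along this sequence $|\Omega_\eps^X\triangle\Omega_0|\to0$.
Fix a small $\eps$ in it. Both inequalities are strict, so they persist when
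$\Omega_\eps^X$ is replaced by a sufficiently close smooth connected set given by
Lemma~\ref{lem:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\Upsilon$ be a set as in Theorem~\ref{thm:eight} and $\Xi$ a set as in
Corollary~\ref{cor:one}. Put
\[
 \alpha'=\max\{\lambda_8(\Upsilon),\lambda_1(\Xi)\}<\alpha,\qquad
 \delta_d=\frac{\beta}{\alpha'}-K_d>0 .
\]
Write $m=8n+r$ with $n=\lfloor m/8\rfloor\ge1$. Let $\Omega$ be a disjoint union
of $n$ copies of $\Upsilon$ and $r$ copies of $\Xi$. Then
\[
 N(\alpha';\Omega)\ge8n+r=m,\qquad N(\beta;\Omega)\le15n+2r=2m-n .
\]
Hence $\lambda_m(\Omega)\le\alpha'$ and $\lambda_{2m+1-n}(\Omega)>\beta$, so that
\[
 \frac{\lambda_{2m+1-n}(\Omega)}{\lambda_m(\Omega)}>K_d+\delta_d .
\]
By Lemma~\ref{lem:smooth}, this strict inequality also holds for some smooth
connected set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
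Corollary~\ref{cor:one} gives $k_1^*\le2$, and Theorem~\ref{thm:eight} gives
$k_8^*\le15$. Let $m_d\le8$ be the least $m$ for which $k_m^*<2m$. By
Lemma~\ref{lem:sub} we have $k_{m+1}^*\le k_m^*+2$, so that $k_m^*<2m$ for every
$m\ge m_d$.

The inequalities $\lambda_2/\lambda_1\le K_d$ and $\lambda_4/\lambda_2\le K_d$
hold on smooth bounded domains by~\cite{AB92,AB93}, and hence on all bounded open
sets by Lemma~\ref{lem:smooth}. Thus $m_d\ge3$. Finally, Lemma~\ref{lem:sub}
shows that $k_m^*/m$ converges to its infimum, which is at most $k_8^*/8\le15/8$.
\end{proof}

\begin{rem}\label{rem:ppw}
The forms \eqref{eq:P} and \eqref{eq:Q} have the same trace, namely
$2\sum t_e+\sum\tr M_i$. Hence $dQ_1\ge P_m$. By \eqref{eq:first} and
\eqref{eq:second}, the perturbations considered here never raise
$\lambda_{m+1}/\lambda_m$ above $K_d$ at first order. They therefore leave the
question of Payne, P\'olya and Weinberger open, although they show that it cannot
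be settled for all $m$ by way of \eqref{eq:conj}.
\end{rem}

In the plane our examples are multiply connected, and the construction depends on
the cycles of the contact graph. This suggests the following questions.

\begin{open}
Determine $m_d$ and $\lim k_m^*/m$. Does \eqref{eq:conj} hold for all $m$ on simply
connected planar domains?
\end{open}

\end{document}
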